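\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Duality \`a la Stone--Gelfand]{Duality \`a la Stone--Gelfand for lattice-ordered monoids and other compact dualizing algebras}
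\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Stone--Gelfand duality for every expansion of the MV-monoidal algebra $[0,1]$ by continuous operations, and for a wider class of compact lattice-based algebras.
The dual spaces are described intrinsically, by binary constraints and a separation axiom of Priestley type.
For metrically complete unital commutative lattice-ordered monoids, they are compact ordered spaces in which each comparable pair of points carries a subadditive circle map.
We then decide when the complete algebras form a variety: for a broad class of compact algebras with a near-unanimity term, this happens exactly when the closed invariant relations have a uniform lifting property.
The criterion explains why the duals of compact ordered spaces and the metrically complete lattice-ordered groups are varieties.
Their common generalization is not: the category of metrically complete unital commutative lattice-ordered monoids is not even regular.
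\end{abstract}

\maketitle

\section{Introduction}

In \cite{AMS25}, Abbadini, Marra and Spada extended Yosida's form of Stone--Gelfand duality \cite{Yosida} from vector lattices to metrically complete unital $\ell$-groups.
In \cite{AMS26} they proved that these groups form, up to equivalence, a variety of infinitary algebras, as was known for the dual of compact Hausdorff spaces \cite{Duskin,Isbell,MR}.
If one gives up inverses rather than scalars, one arrives at Nachbin's compact ordered spaces, and their dual is again a variety \cite{HNN,Abb19,AR}.
The unital commutative $\ell$-monoids of \cite{Abb21}, which were introduced with compact ordered spaces in mind, have neither scalars nor inverses.
Their unit intervals are the MV-monoidal algebras, of which the basic example is
\[
 [0,1]_+\df\langle[0,1];\oplus,\odot,\lor,\land,0,1\rangle,
\]
where $a\oplus b=\min\{a+b,1\}$ and $a\odot b=\max\{a+b-1,0\}$.

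The duality and variety theorems just recalled were proved one signature at a time.
We prove two theorems that do not depend on the signature.
They concern what we call \emph{H\"older algebras}: roughly speaking, compact algebras with a near-unanimity term to which H\"older's theorem on totally ordered groups extends.
Every expansion of $[0,1]_+$ by continuous operations is one.
Our main results are the following.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item \emph{For every lattice-based H\"older algebra $A$, the complete $A$-algebras are dual to compact Hausdorff spaces with binary constraints subject to four explicit axioms} (Theorem~\ref{t:duality}).
\item \emph{For every H\"older algebra $A$, the complete $A$-algebras form a variety on their underlying sets if, and only if, the closed subalgebras of a fixed finite power of $A$ have a uniform lifting property. One operation of countable arity then suffices} (Theorem~\ref{t:variety}).
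For the expansions of $[0,1]_+$, the only obstructions are two explicit sequences of binary relations (Theorem~\ref{t:expansions}).
\item \emph{Metrically complete unital commutative $\ell$-monoids are dual to compact Hausdorff spaces whose pairs of points are labelled by subadditive circle maps} (Theorem~\ref{t:monoids}). \emph{Their category is not regular, so it is not equivalent to any variety or quasivariety} (Theorem~\ref{t:nonregular}).
\end{enumerate}

One might expect the dual of an $\ell$-monoid to be a compact ordered space with the denominators of \cite{AMS25} attached to its points.
This information is not enough.
For $0\leq c\leq1$, the $\ell$-monoids
\begin{equation}\label{e:Mc}
 M_c\df\{\,(a,b)\in\R^2\mid b\geq a+c\cdot\dist(a,\Z)\,\}
\end{equation}
have the same ordered spectrum and the same denominators, but they are pairwise non-isomorphic (Example~\ref{x:Mc}).

For a finite algebra with a near-unanimity term, a natural duality is given by the theorem of Davey and Werner \cite{DW}; Poiger \cite{Poiger} treats the finite subalgebras of $[0,1]_+$.
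The closest general result for infinite algebras is due to Abbadini and P\v{r}enosil \cite{AP}, whose introduction also records how little has been done for compact dualizing algebras.
They give the algebra the discrete topology and represent the algebras of functions with finite range.
In their general theorem, the extension of local solutions to global ones is an axiom on the dual spaces.
Here the functions are arbitrary continuous ones, and the extension property is proved.

We sketch the proofs.
Near unanimity gives an approximation lemma (Section~\ref{s:approx}), which combines the arguments of Kakutani and Stone \cite{Kakutani,Stone} with that of Baker and Pixley \cite{BP}; a similar use of compactness, for exact solutions, appears in \cite{Campercholi}.
This reconstructs an algebra from its spectrum.
To reconstruct a space from its functions, we encode the constraints as implications of the form ``if $f(p)>r$, then $f(q)\geq s$'', and we prove an insertion theorem for such systems (Section~\ref{s:insertion}).
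For fixed $r<s$ these implications form a closed transitive relation, and the only obstruction lies in its reflexive points.
The dualities follow in Section~\ref{s:duality}.
In Section~\ref{s:variety}, a quantitative Tietze theorem yields the criterion for being a variety.
Appendix~\ref{s:restrictions} identifies the known cases.
Unlike \cite{Abb21}, we use the axiom of choice freely.

\section{The algebras}\label{s:algebras}

\subsection{H\"older algebras}

A \emph{compact algebra} is a finitary algebra $A$, with at least one constant, together with a compact metric $d$ for which the operations are continuous.
Finite powers of $A$ carry the maximum metric, and spaces of $A$-valued functions carry the uniform metric, also written $d$.
A term $m$ of arity $k+1\geq3$ is a \emph{near-unanimity term} if its value is $a$ whenever at least $k$ of its arguments equal $a$.
It is \emph{nonexpansive} if it is $1$-Lipschitz on $A$.
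For an ultrafilter $\mathcal U$ on a set $I$, taking limits along $\mathcal U$ defines a homomorphism $\st\colon A^I/\mathcal U\to A$.

\begin{definition}\label{d:holder}
A \emph{H\"older algebra} is a compact algebra $A$ with a nonexpansive near-unanimity term such that every subalgebra $B$ of an ultrapower of $A$ has the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The restriction of $\st$ is the only homomorphism $B\to A$.
\item Its kernel is the largest proper congruence of $B$.
\end{enumerate}
We call $A$ \emph{lattice-based} if it is a closed subspace of $[0,1]^D$, for a finite set $D$, and the coordinatewise operations $\lor$, $\land$, $0$, $1$ are term operations of $A$.
\end{definition}

In the lattice-based case we always use the median $(a\land b)\lor(a\land c)\lor(b\land c)$, so that $k=2$.
By an \emph{expansion of $[0,1]_+$} we mean a compact algebra on $[0,1]$, with the usual metric, that has $\oplus,\odot,\lor,\land,0,1$ among its term operations.

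\begin{lemma}\label{l:threshold}
For all $a<b$ in $[0,1]$, some unary term of $[0,1]_+$ equals $0$ near $a$ and $1$ near $b$.
Every expansion of $[0,1]_+$ is a lattice-based H\"older algebra.
\end{lemma}

\begin{proof}
For $0\leq j<2^n$, set $t_{j,n}(a)\df((2^na-j)\lor0)\land1$.
These are term functions, because $t_{2j,n+1}=t_{j,n}\oplus t_{j,n}$ and $t_{2j+1,n+1}=t_{j,n}\odot t_{j,n}$.
For the first claim, choose $a<j/2^n<(j+1)/2^n<b$.

Let $B$ be a subalgebra of an ultrapower.
If $h\colon B\to A$ is a homomorphism and $h(u)\neq\st(u)$, take such a term $t$ for these two points.
Then $t(u)$ is one of the constants $0,1$ and $t(h(u))$ is the other, which is absurd.
If a congruence identifies $u$ and $v$ with $\st(u)\neq\st(v)$, then in the same way it identifies $0$ and $1$, so it is total.
Finally, $\st(0)\neq\st(1)$.
\end{proof}

\subsection{Complete algebras}

Fix a H\"older algebra $A$.
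For an algebra $M$ of the same signature, let $\Spec M\seq A^M$ be the compact Hausdorff space of homomorphisms $M\to A$, and set
\[
 d_M(f,g)\df\sup\{\,d(x(f),x(g))\mid x\in\Spec M\,\},
\]
where $\sup\varnothing=0$.

\begin{definition}
We call $M$ a \emph{complete $A$-algebra} if $d_M$ is a complete metric.
The morphisms between complete $A$-algebras are the homomorphisms.
\end{definition}

Homomorphisms are automatically nonexpansive.
We identify a complete $A$-algebra $M$ with its image in $C(\Spec M,A)$.

\begin{lemma}\label{l:points}
Let $X$ be a compact Hausdorff space, and let $M$ be a subalgebra of $C(X,A)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every homomorphism $M\to A$ is the evaluation $\ev_x$ at some $x\in X$.
\item Let $\theta$ be a congruence of $M$, and set $Y\df\{\,x\in X\mid\theta\seq\ker\ev_x\,\}$. If $f,g\in M$ agree on a neighbourhood of $Y$, then $(f,g)\in\theta$.
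\end{enumerate}
\end{lemma}

\begin{proof}
A variety with a near-unanimity term is congruence distributive \cite{Mitschke}.
Hence J\'onsson's lemma \cite{Jonsson} applies: if $M/\mu$ is subdirectly irreducible, there is an ultrafilter $\mathcal U$ on $X$ such that $\mu$ contains the congruence $\theta_{\mathcal U}$ of equality $\mathcal U$-almost everywhere.
Let $x$ be the limit of $\mathcal U$.
The algebra $M/\theta_{\mathcal U}$ is a subalgebra of an ultrapower of $A$, and on it $\st$ is induced by $\ev_x$.
By (H2), $\mu\seq\ker\ev_x$.

By (H2), every subalgebra of $A$ is simple.
So the preceding paragraph applies to the kernel of a homomorphism $h\colon M\to A$, and (H1) gives $h=\ev_x$.

For (b), write $\theta$ as an intersection of congruences $\mu$ with subdirectly irreducible quotient.
For each of them the point $x$ belongs to $Y$.
Thus $f$ and $g$ agree $\mathcal U$-almost everywhere, and $(f,g)\in\mu$.
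\end{proof}

By (a), $d_M$ is the uniform metric whenever $M$ is a subalgebra of some $C(X,A)$, or of some power $A^I\cong C(\beta I,A)$.
Hence the complete $A$-algebras are, up to isomorphism, the uniformly closed subalgebras of these algebras.
Moreover, injective homomorphisms between them are isometric.

\subsection{Metrically complete $\ell$-monoids}

Following \cite{Abb21}, a \emph{unital commutative $\ell$-monoid} is an algebra $\langle M;+,\lor,\land,0,1,-1\rangle$ in which $\lor,\land$ form a distributive lattice, $+,0$ form a commutative monoid, $+$ distributes over $\lor$ and $\land$, $-1+1=0\leq1$, and each element lies between $-n$ and $n$ for some $n\in\N$.
From now on we simply say \emph{$\ell$-monoid}.
By \cite[Theorem~8.21]{Abb21}, the functor $\Gamma(M)\df\{\,f\mid0\leq f\leq1\,\}$ is an equivalence onto the variety of MV-monoidal algebras, and $\Gamma(\R)=[0,1]_+$.
By \cite[Proposition~8.13]{Abb21}, for $-n\leq f\leq n$ we have
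\begin{equation}\label{e:sum}
 f=-n+\sum_{j=-n}^{n-1}\bigl(((f-j)\lor0)\land1\bigr).
\end{equation}

\begin{definition}
For elements $f,g$ of an $\ell$-monoid $M$, set
\[
 d(f,g)\df\inf\{\,p/q\mid p\in\N,\ q\in\N_{>0},\ qf\leq qg+p,\ qg\leq qf+p\,\}.
\]
We call $M$ \emph{metrically complete} if $d$ is a complete metric.
\end{definition}

On an $\ell$-monoid of bounded real functions, $d$ is the uniform metric.
We write $\Spec M$ for the compact Hausdorff space of homomorphisms $M\to\R$.

\begin{lemma}\label{l:metric}
In every $\ell$-monoid $M$ we have $d(f,g)=\sup_{x\in\Spec M}|x(f)-x(g)|$.
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear.
Suppose that the supremum is less than $p/q$.
The subdirectly irreducible quotients of $M$ are totally ordered (\cite{Merlier}; see also \cite[Section~3]{AAF}).
Let $L$ be one of them.
As $L$ is non-trivial, its integers are distinct.
For $u\in L$, let $\lfloor u\rfloor$ be the largest integer below $u$.
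We have
\[
 \lfloor u\rfloor+\lfloor v\rfloor\leq\lfloor u+v\rfloor\leq\lfloor u\rfloor+\lfloor v\rfloor+2.
\]
Hence $x(u)\df\lim_n\lfloor nu\rfloor/n$ exists, is additive and order-preserving, and fixes the integers.
So $x$ is a homomorphism $L\to\R$.
From $x(qf)<x(qg+p)$ we get $qf\leq qg+p$ in $L$.
This holds for every $L$, and so it holds in $M$.
Symmetrically, $qg\leq qf+p$.
\end{proof}

\begin{proposition}\label{p:gamma}
The functor $\Gamma$ restricts to an equivalence between metrically complete $\ell$-monoids and complete $[0,1]_+$-algebras.
\end{proposition}

\begin{proof}
Complete $[0,1]_+$-algebras are MV-monoidal algebras, so it suffices to compare the two notions of completeness.
Restriction is a bijection $\Spec M\to\Spec\Gamma(M)$.
By Lemma~\ref{l:metric}, $d$ restricts to $d_{\Gamma(M)}$, and by \eqref{e:sum} one of them is a metric if and only if the other is.
In that case $\Gamma(M)$ is closed in $M$, so it is complete if $M$ is.
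Conversely, a Cauchy sequence in $M$ is uniformly bounded, and the summands in \eqref{e:sum} form Cauchy sequences in $\Gamma(M)$.
\end{proof}

\section{Approximation}\label{s:approx}

In this section $A$ is a H\"older algebra with a nonexpansive near-unanimity term $m$ of arity $k+1$, $X$ is a compact Hausdorff space, and $M$ is a subalgebra of $C(X,A)$.

\begin{notation}
For $x_1,\dots,x_k\in X$, we let $R_{x_1\dots x_k}$ be the closure in $A^k$ of the set $\{\,(f(x_1),\dots,f(x_k))\mid f\in M\,\}$.
It is a closed subalgebra of $A^k$.
\end{notation}

\begin{lemma}\label{l:gluing}
Let $Z$ be a compact Hausdorff space, and let $\pi\colon Z\to X$, $w\colon Z\to A$ and $\rho\colon Z\to(0,\infty)$ be continuous.
For $h\in M$, set
\[
 W_h\df\{\,z\in Z\mid d(h(\pi(z)),w(z))<\rho(z)\,\}.
\]
If any $k$ points of $Z$ lie in a common $W_h$, then $W_h=Z$ for some $h\in M$.
\end{lemma}

\begin{proof}
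Suppose that $z$ lies in at least $k$ of the sets $W_{h_0},\dots,W_{h_k}$.
Replacing $k$ corresponding values $h_i(\pi(z))$ by $w(z)$ changes the value of $m$ to $w(z)$.
Since $m$ is nonexpansive, $z\in W_{m(h_0,\dots,h_k)}$.

Finitely many of the open sets $W_h^k$ cover $Z^k$.
The corresponding sets $W_h$ generate a finite Boolean algebra of subsets of $Z$, any $k$ atoms of which lie in a common $W_h$.
Suppose that any $j\geq k$ atoms lie in a common $W_h$, and consider $j+1$ atoms.
Choose $k+1$ of them and omit these one at a time, obtaining $h_0,\dots,h_k$.
Then $W_{m(h_0,\dots,h_k)}$ contains all $j+1$ atoms.
The lemma follows by induction.
\end{proof}

\begin{proposition}\label{p:SW}
A function $f\in C(X,A)$ lies in the uniform closure of $M$ if, and only if, $(f(x_1),\dots,f(x_k))\in R_{x_1\dots x_k}$ for all $x_1,\dots,x_k\in X$.
\end{proposition}

\begin{proof}
Necessity is clear.
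For sufficiency, apply Lemma~\ref{l:gluing} with $\pi$ the identity of $X$, $w=f$, and $\rho$ an arbitrarily small constant.
\end{proof}

\section{An insertion theorem}\label{s:insertion}

Throughout this section, $P$ is a compact Hausdorff space.

\subsection{Cutting a transitive relation}

\begin{definition}
Let $\sqsubseteq$ be a closed transitive relation on $P$, and set $Z\df\{\,p\mid p\sqsubseteq p\,\}$.
We say that $\sqsubseteq$ has the \emph{Priestley property} if, for all $p,q\in Z$ with $p\not\sqsubseteq q$, some clopen up-set of the preordered space $Z$ contains $p$ but not $q$.
\end{definition}

No condition is imposed outside $Z$.
We use Nachbin's separation theorem \cite[Chapter~I]{Nachbin}: for a closed preorder on a compact Hausdorff space, a closed up-set and a closed down-set that are disjoint can be separated by a continuous order-preserving function to $[0,1]$, equal to $1$ on the first and to $0$ on the second.
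(The case of a preorder follows from that of a partial order by passing to the quotient.)

\begin{lemma}\label{l:cut}
Let $\sqsubseteq$ be a closed transitive relation on $P$ with the Priestley property.
Let $U$ and $L$ be disjoint closed sets with no $p\in U$ and $q\in L$ such that $p\sqsubseteq q$.
Then $P$ is the union of two closed sets $C_+$ and $C_-$ such that $C_+\cap L=C_-\cap U=\varnothing$ and there are no $p\in C_+$ and $q\in C_-$ with $p\sqsubseteq q$.
\end{lemma}

\begin{proof}
The union $\preccurlyeq$ of $\sqsubseteq$ and the diagonal is a closed preorder.
For this preorder, ${\uparrow}U$ and ${\downarrow}L$ are closed and disjoint.
By the Priestley property and compactness, there is a clopen up-set $V$ of $Z$ that contains $Z\cap{\uparrow}U$ and misses $Z\cap{\downarrow}L$.
It follows that the closed sets ${\uparrow}(U\cup V)$ and ${\downarrow}(L\cup(Z\setminus V))$ are disjoint.
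Let $h\colon P\to[-1,1]$ be continuous and order-preserving, equal to $1$ on the first and to $-1$ on the second.
In particular, $|h|=1$ on $Z$.

Consider the compact set
\[
 K\df\{\,(p,q)\mid p\sqsubseteq q,\ |h(p)|\leq\tfrac12,\ |h(q)|\leq\tfrac12\,\}.
\]
If $(p,q)\in K$, then $q\not\preccurlyeq p$, for otherwise $p\in Z$.
So some continuous order-preserving function $P\to[0,1]$ is $0$ at $p$ and $1$ at $q$.
By compactness, an average $e$ of finitely many such functions satisfies $e(p)<e(q)$ for all $(p,q)\in K$.
(If $K$ is empty, take $e=0$.)

Set $g\df h+e/4$, $C_+\df\{g\geq0\}$ and $C_-\df\{g\leq0\}$.
We have $g>0$ on $U$ and $g<0$ on $L$.
Suppose that $p\in C_+$, $q\in C_-$ and $p\sqsubseteq q$.
As $g$ is order-preserving, $g(p)=g(q)=0$.
Then $(p,q)\in K$, which gives $g(p)<g(q)$, a contradiction.
\end{proof}

\subsection{Threshold systems}

\begin{definition}\label{d:threshold}
A \emph{threshold system} on $P$ is a relation $\to$ on $P\times[0,1]$ with the following properties.
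\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The relation $\to$ is closed and reflexive.
\item If $(p,r)\to(q,s)$, $r\leq r'$ and $s'\leq s$, then $(p,r')\to(q,s')$.
\item If $(p,r)\to(q,s)$, $s'<s$ and $(q,s')\to(q',t)$, then $(p,r)\to(q',t)$.
\item For all $r<s$, the relation $p\sqsubseteq_{r,s}q\iff(p,r)\to(q,s)$ has the Priestley property.
\end{enumerate}
A \emph{solution} is a function $f\colon P\to[0,1]$ such that $f(q)\geq s$ whenever $(p,r)\to(q,s)$ and $f(p)>r$.
\end{definition}

The relations $\sqsubseteq_{r,s}$ in (T4) are closed by (T1) and transitive by (T3).
Solutions are closed under pointwise suprema and infima.
For a closed set $C\seq P$ and $r,s\in[0,1]$, we define
\begin{align*}
 l_{C,r}(q)&\df\sup\{\,t\mid(p,r)\to(q,t)\text{ for some }p\in C\,\},\\
 u_{C,s}(p)&\df\inf\{\,t\mid(p,t)\to(q,s)\text{ for some }q\in C\,\},
\end{align*}
with suprema and infima taken in $[0,1]$.

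\begin{lemma}\label{l:envelopes}
Let $C,C'\seq P$ be closed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $l_{C,r}$ is an upper semicontinuous solution with $l_{C,r}\geq r$ on $C$. It lies below every solution that is $>r$ on $C$.
\item The function $u_{C,s}$ is a lower semicontinuous solution with $u_{C,s}\leq s$ on $C$. It lies above every solution that is $<s$ on $C$.
\item If there are no $p\in C$ and $q\in C'$ with $(p,r)\to(q,s)$, then $l_{C,r}\leq u_{C',s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (T1), (T2) and compactness, for $t>0$ we have $l_{C,r}(q)\geq t$ if and only if $(p,r)\to(q,t)$ for some $p\in C$.
The set of such $q$ is a projection of a compact set, so it is closed.
Suppose $l_{C,r}(q)>s'$ and $(q,s')\to(q',t)$.
Then $(p,r)\to(q,s)$ for some $p\in C$ and $s>s'$, and (T3) gives $l_{C,r}(q')\geq t$.
The remaining claims follow from reflexivity and from the definition of a solution.

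(b) This is dual to (a): reverse the arrows and replace each $t\in[0,1]$ by $1-t$.

(c) If $u_{C',s}(p')<l_{C,r}(p')$, there are $t'<t$, $p\in C$ and $q\in C'$ with $(p,r)\to(p',t)$ and $(p',t')\to(q,s)$.
By (T3), $(p,r)\to(q,s)$.
\end{proof}

\begin{theorem}\label{t:insertion}
Let $l\leq u$ be solutions of a threshold system, with $l$ upper semicontinuous and $u$ lower semicontinuous.
There is a continuous solution $f$ such that $l\leq f\leq u$.
\end{theorem}

\begin{proof}
Fix $r<s$ in $[0,1]$.
The sets $U\df\{l\geq s\}$ and $L\df\{u\leq r\}$ are closed and disjoint.
If $p\in U$ and $p\sqsubseteq_{r,s}q$, then $q\in U$, because $l$ is a solution.
So Lemma~\ref{l:cut} applies to $\sqsubseteq_{r,s}$, and gives a closed cover $P=C_+\cup C_-$ with $u>r$ on $C_+$ and $l<s$ on $C_-$.
Set
\[
 l'\df l\lor l_{C_+,r},\qquad u'\df u\land u_{C_-,s}.
\]
By Lemma~\ref{l:envelopes} we have $l_{C_+,r}\leq u$, $l\leq u_{C_-,s}$ and $l_{C_+,r}\leq u_{C_-,s}$.
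Hence $l\leq l'\leq u'\leq u$, and $l',u'$ again satisfy the hypotheses of the theorem.
Moreover, $l'\geq r$ on $C_+$ and $u'\leq s$ on $C_-$.

Enumerate the pairs of rationals $r<s$ in $[0,1]$, and apply this step to each in turn.
Let $f$ be the supremum of the resulting increasing sequence of lower bounds.
It is a solution, and it lies below all the upper bounds.
For each rational pair $r<s$ we thus have a closed cover $P=C_+\cup C_-$ with $f\geq r$ on $C_+$ and $f\leq s$ on $C_-$.

Suppose $f(p)>t\geq0$, and choose rationals $t<r<s<f(p)$.
Then $P\setminus C_-$ is an open neighbourhood of $p$ on which $f\geq r>t$.
So $f$ is lower semicontinuous and, dually, upper semicontinuous.
\end{proof}

\begin{corollary}\label{c:urysohn}
If $(p,r)\not\to(q,s)$, there is a continuous solution $f$ with $f(p)\geq r$ and $f(q)\leq s$.
\end{corollary}

\begin{proof}
Insert a continuous solution between $l_{\{p\},r}$ and $u_{\{q\},s}$.
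\end{proof}

When $(p,r)\to(q,s)$ means $p=q$ and $s\leq r$, Theorem~\ref{t:insertion} is the compact case of the Kat\v{e}tov--Tong theorem \cite{Katetov,Tong}.
When it means $s\leq r-\delta(p,q)$ for a lower semicontinuous metric $\delta$, the solutions are the $1$-Lipschitz functions, whose continuous extension was studied by Matou\v{s}kov\'a \cite{Matouskova}.
In both cases (T4) is vacuous.

\section{The duality}\label{s:duality}

\subsection{Lattice-based H\"older algebras}

Let $A\seq[0,1]^D$ be a lattice-based H\"older algebra.

\begin{definition}\label{d:space}
An \emph{$A$-space} is a compact Hausdorff space $X$, together with a closed subalgebra $R_{xy}$ of $A^2$ for each $(x,y)\in X^2$, with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $R_{yx}$ is the converse of $R_{xy}$, and $R_{xy}$ is contained in the diagonal if and only if $x=y$.
\item For all $x,y,z\in X$ and $(a,c)\in R_{xz}$, there is $b$ with $(a,b)\in R_{xy}$ and $(b,c)\in R_{yz}$.
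\item For every open $W\seq A^2$, the set $\{\,(x,y)\mid R_{xy}\cap W\neq\varnothing\,\}$ is open.
\item For all $0\leq r<s\leq1$, the following relation on $X\times D$ has the Priestley property:
\[
 (x,i)\sqsubseteq_{r,s}(y,j)\iff\text{no $(a,b)\in R_{xy}$ has $a_i>r$ and $b_j<s$.}
\]
\end{enumerate}
A \emph{morphism} is a continuous map $g$ such that $R_{g(x)g(y)}\seq R_{xy}$ for all $x,y$.
\end{definition}

The relation in (S4) is transitive by (S2) and closed by (S3).
For an $A$-space $X$, we set
\[
 C_A(X)\df\{\,f\in C(X,A)\mid(f(x),f(y))\in R_{xy}\text{ for all }x,y\,\}.
\]
This is a uniformly closed subalgebra of $C(X,A)$, hence a complete $A$-algebra.
For a complete $A$-algebra $M$, we equip $\Spec M$ with the relations $R_{xy}$ of Section~\ref{s:approx}.

\begin{lemma}\label{l:spec}
For every complete $A$-algebra $M$, $\Spec M$ is an $A$-space and $M=C_A(\Spec M)$.
\end{lemma}

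\begin{proof}
Axioms (S1) and (S3) are immediate, and (S2) follows from the compactness of $A$.
For $f\in M$ and $p=(x,i)$, write $f(p)$ for $f(x)_i$.
Then $p\sqsubseteq_{r,s}q$ holds if and only if $f(p)>r$ implies $f(q)\geq s$ for all $f\in M$.
In particular, no $f\in M$ takes a value in $(r,s)$ on the set $Z$ of reflexive points.
So $Z\cap\{f>r\}=Z\cap\{f\geq s\}$ is a clopen up-set of $Z$, and these sets witness (S4).
The last claim is Proposition~\ref{p:SW}.
\end{proof}

To recover a space from its functions, we need a description of closed sublattices.

\begin{lemma}\label{l:sublattice}
Let $E$ be a finite set, let $L$ be a closed sublattice of $[0,1]^E$ containing $0$ and $1$, and let $w\in[0,1]^E$.
Suppose that, for all $\alpha,\beta\in E$ and $r,s\in[0,1]$ with $w_\alpha>r$ and $w_\beta<s$, some $v\in L$ has $v_\alpha>r$ and $v_\beta<s$.
Then $w\in L$.
\end{lemma}

\begin{proof}
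Let $\eps>0$.
For all $\alpha,\beta$ there is $v^{\alpha\beta}\in L$ with $v^{\alpha\beta}_\alpha>w_\alpha-\eps$ and $v^{\alpha\beta}_\beta<w_\beta+\eps$: take $0$ if $w_\alpha-\eps<0$, take $1$ if $w_\beta+\eps>1$, and otherwise use the hypothesis.
The element $\bigvee_\alpha\bigwedge_\beta v^{\alpha\beta}$ is within $\eps$ of $w$.
\end{proof}

\begin{proposition}\label{p:enough}
For every $A$-space $X$ and all $x,y\in X$, the relation $R_{xy}$ is the closure of $\{\,(f(x),f(y))\mid f\in C_A(X)\,\}$.
\end{proposition}

\begin{proof}
Set $P\df X\times D$.
For $r,s\in[0,1]$, declare $((x,i),r)\to((y,j),s)$ if no $(a,b)\in R_{xy}$ has $a_i>r$ and $b_j<s$.
This is a threshold system: (T1) follows from (S1) and (S3), (T2) is clear, (T3) follows from (S2), and (T4) is (S4).

Fix $x,y\in X$, and view $R_{xy}$ as a sublattice of $[0,1]^E$, where $E\df D\sqcup D$.
An index $\alpha\in E$ determines a point $p_\alpha\in P$, lying over $x$ for the first copy of $D$ and over $y$ for the second.
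By (S1) and (S2), the first projection of $R_{xy}$ is $\{\,a\mid(a,a)\in R_{xx}\,\}$; indeed, $R_{xy}$ is contained in the composite of $R_{xx}$ and $R_{xy}$, and $R_{xx}$ in that of $R_{xy}$ and $R_{yx}$.
The same holds for the second projection and $R_{yy}$.
Therefore, for all $\alpha,\beta\in E$,
\begin{equation}\label{e:arrow}
 (p_\alpha,r)\not\to(p_\beta,s)\iff\text{some $v\in R_{xy}$ has $v_\alpha>r$ and $v_\beta<s$.}
\end{equation}

A continuous solution can be regarded as a continuous map $f\colon X\to[0,1]^D$.
By \eqref{e:arrow} and Lemma~\ref{l:sublattice}, it satisfies $(f(x),f(y))\in R_{xy}$.
As $x$ and $y$ were arbitrary, every continuous solution belongs to $C_A(X)$.

Let $L\seq R_{xy}$ be the closure in the statement.
Let $w\in R_{xy}$, and suppose $w_\alpha>r$ and $w_\beta<s$.
Choose $r<r'<w_\alpha$ and $w_\beta<s'<s$.
By \eqref{e:arrow} and Corollary~\ref{c:urysohn}, some continuous solution is $\geq r'$ at $p_\alpha$ and $\leq s'$ at $p_\beta$.
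Lemma~\ref{l:sublattice} now gives $w\in L$.
\end{proof}

\begin{theorem}\label{t:duality}
For every lattice-based H\"older algebra $A$, the functors $\Spec$ and $C_A$ form a dual equivalence between complete $A$-algebras and $A$-spaces.
\end{theorem}

\begin{proof}
Both assignments act on morphisms by precomposition, and the evaluation maps are natural.
The map $M\to C_A(\Spec M)$ is an isomorphism by Lemma~\ref{l:spec}.
The continuous map $X\to\Spec C_A(X)$ is surjective by Lemma~\ref{l:points}(a).
By Proposition~\ref{p:enough} it preserves the relations $R_{xy}$ exactly, and so it is injective by (S1).
It is therefore a homeomorphism, and an isomorphism of $A$-spaces.
\end{proof}

\subsection{The case of $\ell$-monoids}

By Proposition~\ref{p:gamma}, Theorem~\ref{t:duality} gives a duality for metrically complete $\ell$-monoids.
We now make its spaces explicit.

\begin{definition}
A \emph{gauge} is a non-decreasing function $\psi\colon\R\to\R\cup\{-\infty\}$ such that
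\[
 \psi(r+1)=\psi(r)+1,\qquad\psi(r+s)\leq\psi(r)+\psi(s),\qquad\psi(r)\leq0\text{ for }r<0.
\]
\end{definition}

A gauge other than the constant $-\infty$ is finite everywhere, so it is a lift of a monotone circle map of degree one.
It satisfies $\psi(r)\geq r$, because $n\psi(r)\geq\psi(nr)\geq\lfloor nr\rfloor+\psi(0)$ for all $n\geq1$.

\begin{definition}\label{d:gauged}
A \emph{gauged space} is a compact Hausdorff space $X$, together with a gauge $\psi_{xy}$ for each $(x,y)\in X^2$, with the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item The relation $x\leq y\iff\psi_{xy}\neq-\infty$ is reflexive and antisymmetric.
\item If $s<\psi_{xy}(r)$, then $\psi_{yz}(s)\leq\psi_{xz}(r)$.
\item The function $(x,y,r)\mapsto\psi_{xy}(r)$ is upper semicontinuous.
\item For all $0\leq r<s\leq1$, the relation $\{\,(x,y)\mid\psi_{xy}(r)\geq s\,\}$ has the Priestley property.
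\end{enumerate}
A \emph{morphism} is a continuous map $g$ with $\psi_{xy}\leq\psi_{g(x)g(y)}$ for all $x,y$.
We let $C_\psi(X)$ be the set of continuous $f\colon X\to\R$ such that $f(x)>r$ implies $f(y)\geq\psi_{xy}(r)$.
\end{definition}

The set $C_\psi(X)$ contains the integer constants and is closed under $\lor$, $\land$ and uniform limits.
It is closed under sums by subadditivity, since $f(x)+g(x)>r$ implies $r=r_1+r_2$ with $f(x)>r_1$ and $g(x)>r_2$.
So it is a metrically complete $\ell$-monoid.
Conversely, for a metrically complete $\ell$-monoid $M\seq C(\Spec M,\R)$, we set
\begin{equation}\label{e:psi}
 \psi_{xy}(r)\df\inf\{\,f(y)\mid f\in M,\ f(x)>r\,\}.
\end{equation}

\begin{theorem}\label{t:monoids}
The functors $\Spec$ and $C_\psi$ form a dual equivalence between metrically complete unital commutative $\ell$-monoids and gauged spaces.
\end{theorem}

\begin{proof}
Let $M$ be metrically complete.
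The functions \eqref{e:psi} are gauges, and (G2) and (G3) are immediate.
We have $\psi_{xx}(r)\geq r$.
If $\psi_{xy}\neq-\infty$, then $\psi_{xy}(r)\geq r$ for all $r$, and so $f(x)\leq f(y)$ for all $f\in M$.
This gives (G1), and (G4) is proved as in Lemma~\ref{l:spec}.

Clearly $M\seq C_\psi(\Spec M)$.
Let $h\in C_\psi(\Spec M)$ and $\eps>0$.
For all $x,y$ we have $\psi_{xy}(h(x)-\eps)\leq h(y)$, so there is $f_{xy}\in M$ with $f_{xy}(x)>h(x)-\eps$ and $f_{xy}(y)<h(y)+\eps$.
For fixed $x$, by compactness a finite meet $f_x$ of the $f_{xy}$ is $<h+\eps$ everywhere.
A finite join of the $f_x$ is then within $\eps$ of $h$.
Hence $M=C_\psi(\Spec M)$.

Now let $X$ be a gauged space.
We prove that \eqref{e:psi} holds for $M=C_\psi(X)$.
The inequality $\leq$ holds by definition.
For the other, given $s>\psi_{xy}(r)$, we must find $f\in C_\psi(X)$ with $f(x)>r$ and $f(y)<s$.
By periodicity we may assume $0\leq r<1$.

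For $r',s'\in[0,1]$, declare $(x',r')\to(y',s')$ if $s'\leq\psi_{x'y'}(r')$.
By (G1)--(G4) this is a threshold system.
Its continuous solutions belong to $C_\psi(X)$, since every gauge is $\leq0$ on $(-\infty,0)$ and $\leq1$ on $[0,1)$.
If $\psi_{xy}=-\infty$, Corollary~\ref{c:urysohn} gives $g\in C_\psi(X)$ with $g(x)=1$ and $g(y)=0$, and we take $f\df ng-n'$ for suitable $n,n'\in\N$.
If $s>1$, we take $f\df1$.
In the remaining case $0\leq\psi_{xy}(r)<s\leq1$.
By (G3) there are $r<r'<1$ and $s'<s$ with $\psi_{xy}(r')<s'$, and Corollary~\ref{c:urysohn} gives $f$.

Every homomorphism $C_\psi(X)\to\R$ is an evaluation, by Lemma~\ref{l:points}(a) and the faithfulness of $\Gamma$.
By (G1) and the first case above, $C_\psi(X)$ separates points.
So $X\to\Spec C_\psi(X)$ is an isomorphism of gauged spaces.
Functoriality and naturality are immediate.
\end{proof}

\begin{example}\label{x:Mc}
The spectrum of the $\ell$-monoid $M_c$ in \eqref{e:Mc} consists of the two projections $x$ and $y$.
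Both $\psi_{xx}$ and $\psi_{yy}$ are the identity, $\psi_{yx}=-\infty$, and $\psi_{xy}(r)=r+c\cdot\dist(r,\Z)$.
Thus $c$ is an isomorphism invariant.
\end{example}

\section{When the complete algebras form a variety}\label{s:variety}

\subsection{The criterion}

Let $A$ be any H\"older algebra, with a nonexpansive near-unanimity term of arity $k+1$.

\begin{definition}
We say that $A$ has \emph{uniform lifting} if for every $\eps>0$ there is $\delta>0$ with the following property.
Let $R$ be a closed subalgebra of $A^k$, let $J\seq\{1,\dots,k\}$, and let $a,b\in R$ satisfy $d(a_j,b_j)<\delta$ for $j\in J$.
Then there is $c\in R$ with $d(c,a)<\eps$ and $c_j=b_j$ for $j\in J$.

A \emph{limit operation} is a function $\lambda\colon A^{\N}\to A$ that is a uniform limit of term functions and satisfies $\lambda((a_n)_n)=\lim_na_n$ whenever $d(a_n,a_{n+1})\leq2^{-n}$ for all $n$.
\end{definition}

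Limit operations for particular signatures are the basis of the axiomatizations in \cite{Abb19,AMS26,MR}.
The following Tietze theorem lets us decide when one exists.

\begin{lemma}\label{l:tietze}
Suppose that $A$ has uniform lifting.
For every $\eps>0$ there is $\delta>0$ with the following property.
Let $M$ be a uniformly closed subalgebra of $C(X,A)$, with $X$ compact Hausdorff, and let $Y\seq X$ be closed.
If $g\in M$, $f$ lies in the uniform closure of $M|_Y$, and $d(f,g|_Y)<\delta$, then $f=h|_Y$ for some $h\in M$ with $d(h,g)\leq\eps$.
\end{lemma}

\begin{proof}
For $n\geq1$, let $\delta_n\leq2^{-n}$ witness uniform lifting for $\eps_n\df\eps/2^n$, and set $\delta\df\delta_1$.
We construct $h_n\in M$, starting from $h_1\df g$, such that $d(h_n|_Y,f)<\delta_n$ and $d(h_{n+1},h_n)\leq\eps_n$.
Their limit is the required $h$.

Given $h_n$, choose $f'\in M$ with $d(f'|_Y,f)<\delta_{n+1}/2$ and $d(f'|_Y,h_n|_Y)<\delta_n$.
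Let $Z\df X\sqcup Y$, with the obvious map $\pi$ to $X$.
On the summand $X$ set $w\df h_n$ and $\rho\df\eps_n$; on the summand $Y$ set $w\df f'$ and $\rho\df\delta_{n+1}/2$.
Take $z_1,\dots,z_k\in Z$, set $x_i\df\pi(z_i)$, and let $J$ consist of the indices $i$ with $z_i$ in the summand $Y$.
Apply uniform lifting to $R_{x_1\dots x_k}$, $a\df(h_n(x_i))_i$ and $b\df(f'(x_i))_i$.
The resulting $c$ satisfies $d(c_i,w(z_i))<\rho(z_i)$ for all $i$, and so does every tuple close enough to $c$.
Hence the hypothesis of Lemma~\ref{l:gluing} holds, and that lemma provides $h_{n+1}$.
\end{proof}

\begin{theorem}\label{t:variety}
For a H\"older algebra $A$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every homomorphism between complete $A$-algebras has closed image.
\item $A$ has a limit operation.
\item $A$ has uniform lifting.
\item The underlying-set functor on complete $A$-algebras is monadic.
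\end{enumerate}
If they hold and $\lambda$ is a limit operation, then $\mathbb{ISP}(A,\lambda)$ is a variety, and forgetting $\lambda$ is an isomorphism from it to the category of complete $A$-algebras.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2).
Let $F$ be the uniform closure of the term functions in $C(A^{\N},A)$.
Let $K\seq A^{\N}$ be the closed set of sequences with $d(a_n,a_{n+1})\leq2^{-n}$ for all $n$.
On $K$ the projections converge uniformly to the limit function.
By (1) the restriction map $F\to C(K,A)$ has closed image, so this function extends to an element of $F$.

(2)$\Rightarrow$(3).
A limit operation $\lambda$ is continuous on the compact space $A^{\N}$.
So, given $\eps$, there is $n$ such that sequences agreeing up to index $n$ have values less than $\eps$ apart.
Set $\delta\df2^{-n}$.
Given $R,J,a,b$, set
\[
 c_i\df\lambda(a_i,\dots,a_i,b_i,b_i,\dots),
\]
with the last $a_i$ at index $n$.
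Then $c\in R$, because $R$ is a closed subalgebra.
Since $\lambda(a_i,a_i,\dots)=a_i$, we have $d(c,a)<\eps$.
For $j\in J$ the defining property of $\lambda$ gives $c_j=b_j$.

(3)$\Rightarrow$(1).
Let $u\colon M\to N$ be a homomorphism, and let $Y$ be the image of $\Spec N\to\Spec M$.
Then $u(M)$ is isometric to $M|_Y$, which is closed in $C(Y,A)$ by Lemma~\ref{l:tietze}.

Assume now (1)--(3), and let $\lambda$ be a limit operation.
A subalgebra $M$ of $A^I$ is closed under $\lambda$ if and only if it is uniformly closed.
In that case $\lambda$ is the limit of a fixed sequence of term operations with respect to $d_M$.
So it is determined by the finitary structure and preserved by homomorphisms.
This proves that forgetting $\lambda$ is an isomorphism of categories.

We show that $\mathbb{ISP}(A,\lambda)$ is closed under homomorphic images.
Let $M\seq C(X,A)$ be complete, and let $\theta$ be a congruence of $(M,\lambda)$.
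Being a subalgebra of $M^2$ closed under $\lambda$, it is uniformly closed.
Define $Y$ as in Lemma~\ref{l:points}(b), and let $f,g\in M$ agree on $Y$.
Given $\eps>0$, take $\delta$ as in Lemma~\ref{l:tietze}.
The set $Y'\df\{\,x\mid d(f(x),g(x))\leq\delta/2\,\}$ is a closed neighbourhood of $Y$, and there is $h\in M$ with $h|_{Y'}=g|_{Y'}$ and $d(h,f)\leq\eps$.
By Lemma~\ref{l:points}(b), $(h,g)\in\theta$.
As $\eps$ was arbitrary, $(f,g)\in\theta$.
So $\theta$ is the kernel of restriction to $Y$, and $M/\theta$ embeds in $(A,\lambda)^Y$.
By Birkhoff's theorem for infinitary algebras \cite{Slominski}, $\mathbb{ISP}(A,\lambda)$ is a variety.
In particular, (4) holds \cite{Manes}.

(4)$\Rightarrow$(1).
In a category monadic over sets, every morphism factors as a surjective morphism followed by an injective one \cite{Manes}.
Injective homomorphisms between complete $A$-algebras are isometric, so they have closed image.
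\end{proof}

\subsection{The expansions of $[0,1]_+$}

For $n\geq1$, set $L_n\df\{0,\frac1n,\dots,1\}$ and
\[
 J_n^+\df\{\,(a,b)\in[0,1]\times L_n\mid a\leq b\,\},\qquad
 J_n^-\df\{\,(a,b)\in[0,1]\times L_n\mid a\geq b\,\}.
\]
The closed subalgebras of $[0,1]_+$ are $[0,1]$ and the $L_n$.
Indeed, the image of such a subalgebra in $\R/\Z$ is a closed submonoid, hence a closed subgroup.

\begin{theorem}\label{t:expansions}
An expansion $A$ of $[0,1]_+$ satisfies the conditions of Theorem~\ref{t:variety} if, and only if, none of the relations $J_n^+$ and $J_n^-$ is a subalgebra of $A^2$.
\end{theorem}

\begin{proof}
The relation $J_n^+$ contains $(0,0)$ and $(t,\frac1n)$ for small $t>0$, but it contains no $(t,b)$ with $b<\frac1n$.
So uniform lifting fails if $J_n^+$ is a subalgebra.
Conjugating all operations by $a\mapsto1-a$ gives another expansion of $[0,1]_+$ and exchanges $J_n^+$ with $J_n^-$.
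This settles the case of $J_n^-$.

Conversely, suppose that uniform lifting fails for $\eps$.
For $\delta\leq\eps$ it can fail only when $J$ is a singleton, and by passing to converse relations we may take $J=\{1\}$.
So for every large $m$ there are a closed subalgebra $R_m$ and points $(a_m,b_m),(a'_m,b'_m)\in R_m$ such that $0<|a_m-a'_m|<\frac1m$ and
\begin{equation}\label{e:jump}
 (a'_m,b)\in R_m\implies|b-b_m|\geq\eps.
\end{equation}
By the symmetry above, we may assume $a'_m>a_m$ for infinitely many $m$, and we keep only these.

Let $(a,b)\in R_m$ with $a\geq a'_m$.
The element $((a,b)\land(a'_m,b'_m))\lor(a_m,b_m)$ has first coordinate $a'_m$, so \eqref{e:jump} gives $b\geq b_m+\eps$.
Applying this to $(a,b)\oplus(a_m,b_m)$, we find that every $(a,b)\in R_m$ with $a\geq\frac1m$ has $b\geq\eps$.
Moreover, the first projection of $R_m$ is a closed subalgebra with two points less than $\frac1m$ apart, so it is $\frac1m$-dense in $[0,1]$.

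Let $R$ be a limit of a subsequence of the $R_m$ in the Hausdorff metric.
It is a closed subalgebra of $A^2$, its first projection is $[0,1]$, and
\[
 (a,b)\in R,\ a>0\implies b\geq\eps.
\]
In particular $(1,0)\notin R$, so Lemma~\ref{l:threshold} shows that $a\leq b$ for all $(a,b)\in R$.
Since $R$ contains a pair with $0<a<\eps\leq b$, the same lemma gives $(0,1)\in R$.
The closed subalgebra $\{\,b\mid(b,b)\in R\,\}$ misses $(0,\eps)$, so it is some $L_n$.
For $b\in L_n$ and $a\leq b$, choose $c$ with $(a,c)\in R$; then
\[
 (a,b)=((a,c)\lor(0,1))\land(b,b)\in R.
\]
Hence $J_n^+=R\cap([0,1]\times L_n)$ is a subalgebra of $A^2$.
\end{proof}

\begin{corollary}\label{c:dichotomy}
Let $A$ be an expansion of $[0,1]_+$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a\mapsto1-a$ is a term operation, the conditions of Theorem~\ref{t:variety} hold.
\item If all operations are order-preserving, they hold if and only if $A$ has no finite subalgebra.
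\end{enumerate}
\end{corollary}

\begin{proof}
Negation exchanges $(0,1)$ and $(1,0)$, so it preserves no $J_n^\pm$.
Order-preserving operations preserve $J_n^\pm$ if and only if they preserve $L_n$.
\end{proof}

\subsection{Metrically complete $\ell$-monoids are not algebraic}

By Corollary~\ref{c:dichotomy}(b), the unit interval functor on metrically complete $\ell$-monoids is not monadic over sets.
No other choice of underlying set repairs this.
Recall that in a regular category regular epimorphisms are stable under pullback.
Every class of algebras closed under isomorphisms, subalgebras and products is a regular category, even if it is many-sorted or infinitary.

\begin{theorem}\label{t:nonregular}
The category of metrically complete unital commutative $\ell$-monoids is not regular.
In particular, it is not equivalent to any variety or quasivariety, finitary or infinitary.
\end{theorem}

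\begin{proof}
Pullbacks are computed as in sets.
The regular epimorphisms are exactly the homomorphisms with dense image.
Indeed, let $u\colon M\to N$ have dense image.
A homomorphism that coequalizes the kernel pair of $u$ induces one on $u(M)$, which is nonexpansive and so extends uniquely to $N$.
Conversely, a regular epimorphism cannot factor through a proper closed subalgebra of its codomain.

For a convergent real sequence $a=(a_n)_{n\geq1}$, write $a_\infty$ for its limit.
We define three $\ell$-monoids, with pointwise operations.
\begin{itemize}
\item $N$ consists of the pairs $(a,b)$ of convergent sequences with $a_\infty,b_\infty\in\frac12\Z$.
\item $M$ consists of the tuples $(a,b,a',b')$ with $(a,b)\in N$, where $a',b'$ are convergent sequences in $\frac12\Z$ such that $a'\leq a$, $b\leq b'$, $a'_\infty=a_\infty$ and $b'_\infty=b_\infty$.
\item $Q$ consists of the $(a,b)\in N$ with $b_n\geq a_n+\frac1n\dist(a_n,\Z)$ for all $n$.
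\end{itemize}
All three are uniformly closed, hence metrically complete.
The image of the projection $u\colon M\to N$ consists of the pairs with $a_n\geq a_\infty$ and $b_n\leq b_\infty$ for all large $n$.
It is dense, so $u$ is a regular epimorphism.

The pullback of $u$ along $Q\seq N$ has image $u(M)\cap Q$.
No element of this set has $a_\infty=b_\infty=\frac12$.
For otherwise, for large $n$, we would have $a_n\geq\frac12$, hence $b_n\geq\frac12+\frac1{2n}>b_\infty$.
But the pair $a_n\df\frac12$, $b_n\df\frac12+\frac1{2n}$ belongs to $Q$, and every element of $Q$ at distance less than $\frac12$ from it has $a_\infty=b_\infty=\frac12$.
So the pullback of $u$ does not have dense image.
\end{proof}

\section{Further research}

Proposition~\ref{p:SW} recovers every complete $A$-algebra from its spectrum, for any H\"older algebra $A$.
Our intrinsic description of the spectra, however, uses the distributive lattice.
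We do not know whether there is a similar description for all H\"older algebras.

Theorem~\ref{t:variety} does not provide a finite axiomatization, which is available for $\ell$-groups \cite{AMS26} and for compact ordered spaces \cite{Thesis}.
It would be interesting to have a uniform construction of such axioms.
It would also be interesting to describe the algebras for the monad induced by $[0,1]_+$, since by Theorem~\ref{t:nonregular} they are not the metrically complete ones.

\appendix

\section{The duality restricts to the known ones}\label{s:restrictions}

Suppose that every gauge of a gauged space is the identity or $-\infty$.
Then (G1)--(G3) say that $X$ is a compact ordered space, (G4) is vacuous, and $C_\psi(X)$ consists of all continuous order-preserving real functions.
These are also the $A$-spaces for the expansion of $[0,1]_+$ by the dyadic constants.
That algebra has no finite subalgebra, so Corollary~\ref{c:dichotomy}(b) recovers the fact that the dual of compact ordered spaces is a variety \cite{Abb19,AR}.

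If every gauge is $r\mapsto\lfloor r\rfloor+1$ or $-\infty$, then (G4) is Priestley's separation axiom, and we recover the duality of \cite{Priestley}.

Finally, for a point $x$ of a gauged space, the closure $G_x$ of $\{\,f(x)\mid f\in C_\psi(X)\,\}$ is $\R$ or some $\frac1n\Z$.
By \eqref{e:psi}, $\psi_{xx}(r)=\inf\{\,a\in G_x\mid a>r\,\}$.
If the order is trivial, $C_\psi(X)$ is the group of continuous $f$ with $f(x)\in G_x$ for all $x$.
Conversely, if $C_\psi(X)$ is a group, the order is trivial.
In this case (G4) says that the sets $\{\,x\mid G_x\cap(r,s)=\varnothing\,\}$ are Stone spaces, and Theorem~\ref{t:monoids} becomes a form of the duality of \cite{AMS25}.
Corollary~\ref{c:dichotomy}(a) recovers the variety of \cite{AMS26}, though not its explicit axioms.

The recent theorem of Abbadini and Hofmann on the dual of metric compact Hausdorff spaces \cite{AH} is of the same kind as Theorem~\ref{t:variety}.
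It concerns metrics with values in $[0,\infty]$, and we do not claim it as a special case.

\end{document}
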